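\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Recognizing the facets of moment cones]{Recognizing the facets of the Kronecker cone and other moment cones in polynomial time}
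\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a representation of a product of general linear groups whose moment cone has maximal dimension. We give a deterministic polynomial time algorithm which decides whether a linear inequality defines a facet of this cone. In particular, the essential inequalities of the Kronecker cone, or equivalently of the one-body quantum marginal problem, can be recognized in polynomial time. The main step is a criterion, valid for every reductive group, for a Levi-movable intersection problem to have exactly one solution. It depends only on the gradient of the Jacobian determinant at a single point.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with maximal torus $T$, and let $V$ be a finite dimensional representation of $G$. The \emph{moment cone} $\Gamma(V)$ is the rational polyhedral cone generated by the highest weights of the irreducible summands of $\Sym V$. Each cocharacter $\tau$ of $T$ gives an inequality
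\begin{equation}\label{ineq}
\langle\tau,\psi\rangle\geq 0
\end{equation}
on weights $\psi$. We say that $\tau$ \emph{defines a facet} if \eqref{ineq} holds on $\Gamma(V)$, with equality on a face of codimension one. This paper concerns the problem of deciding which $\tau$ define facets.

Call $V$ \emph{nondegenerate} if the kernel of the action is central in $G$, and $\Gamma(V)$ has the same linear span as the weights of $V$. In all algorithms, $G$ is given by its root datum and a Chevalley basis of its Lie algebra $\fg$. The representation is given by the rational matrices of these basis elements in a basis of weight vectors. All numbers, including the entries of $\tau$, are written in binary. Our main result is the following.

\begin{theorem}\label{ThmFacet}
There is a deterministic polynomial time algorithm which, given $G=\GL_{n_1}\times\cdots\times\GL_{n_s}$, a nondegenerate representation $V$ of $G$ and a cocharacter $\tau$, decides whether $\tau$ defines a facet of $\Gamma(V)$.
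\end{theorem}

By the work of Ressayre \cite{Re10}, a facet which meets the interior of the dominant chamber is governed by three conditions: a certain determinant is not identically zero, a certain map is birational, and a certain generic stabilizer is small. To prove Theorem \ref{ThmFacet}, we show that each condition can be tested at one point, and that this point can be found without random choices.

\subsection{Levi-movability and birationality}

In this subsection $G$ is any connected reductive group. The cocharacter $\tau$ defines gradings $\fg=\bigoplus_k\fg_k$ and $V=\bigoplus_kV_k$. Let $P$ and $L$ be the parabolic and Levi subgroups with Lie algebras $\fg_{\geq0}$ and $\fl=\fg_0$. Consider the proper map
$$\pi:Y:=G\times_PV_{\geq0}\longrightarrow V,\qquad [g,v]\longmapsto gv.$$
When $\dim Y=\dim V$, the degree of $\pi$ is the top Chern number of the vector bundle $G\times_P(V/V_{\geq0})$ on $G/P$. The next definition is the analogue for representations of a notion of Belkale and Kumar \cite{BK06}.

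\begin{definition}
The cocharacter $\tau$ is Levi-movable if $\dim\fg_{<0}=\dim V_{<0}$ and the polynomial
$$\theta(v):=\det\big(\fg_{<0}\to V_{<0},\ a\mapsto av\big)$$
does not vanish identically on $V_0$.
\end{definition}

\begin{theorem}\label{ThmBir}
There is a deterministic polynomial time algorithm which, given $G$, $V$ and $\tau$, decides whether $\tau$ is Levi-movable and, if it is, whether $\pi$ is birational.
\end{theorem}

The second test comes from a geometric criterion. A character $\psi$ of $L$ is \emph{positive} if $\langle\alpha^\vee,\psi\rangle>0$ for each root $\alpha$ of $\fg_{>0}$. A nonzero function $f$ on an $L$-module is a \emph{semi-invariant of weight $\psi$} if $f(lx)=\psi(l)f(x)$ for all $l\in L$. We say that $G$ \emph{contains the homotheties} if some central one-parameter subgroup acts on $V$ by $v\mapsto tv$. Replacing $G$ by $G\times\C^*$ arranges this and changes neither $\theta$ nor $\pi$.

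\begin{theorem}\label{ThmGrad}
Assume that $G$ contains the homotheties and that $\tau$ is Levi-movable. Let $v\in V_0$ be any point with $\theta(v)\neq0$, and put $\xi:=d\log\theta(v)\in V_0^*$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\pi$ is birational;
\item[(ii)] for some positive $\psi$, there is a polynomial semi-invariant of weight $-\psi$ on $V_0^*$ which does not vanish at $\xi$.
\end{enumerate}
If they hold, then the stabilizer $L_\xi$ is reductive, and every vector of $V_0^*$ annihilated by its Lie algebra lies in $\fl\xi$.
\end{theorem}

Condition (ii) is a semistability condition, and for an arbitrary vector we would not know how to test it. The last assertion of the theorem places $\xi$ in a prehomogeneous vector space. There, semistability can be read from the real roots of a polynomial in one variable.

Several of the ideas used here come from earlier work. The consequence of birationality recorded in Lemma \ref{LemOpen} is the argument of Belkale, Kumar and Ressayre for Fulton's conjecture \cite{BKR12}. Proposition \ref{PropPositive} is a version of the link between birationality and semistability in \cite{BK06,Re10}. The map $d\log\theta$ is a standard tool for prehomogeneous spaces \cite{Sa90}, and Proposition \ref{PropGrad} extends a theorem of Gyoja \cite{Gy91} to spaces which need not have an open orbit. Our search for a general point is modeled on Geelen's matching algorithm \cite{Ge00}.

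\subsection{Kronecker coefficients and quantum marginals}

The Kronecker cone $\mathrm{Kron}(n)\subseteq\Q^{3n}$ is generated by the triples $(\lambda,\mu,\nu)$ of partitions with at most $n$ parts whose Kronecker coefficient is nonzero. Up to scaling, its points are the rational spectra of the three marginals of a pure state in $\C^n\otimes\C^n\otimes\C^n$ \cite{CHM07,Kl04}.

Berenstein and Sjamaar \cite{BS00} and Klyachko \cite{Kl04} described such cones by redundant lists of inequalities, and Ressayre \cite{Re10} characterized the essential ones geometrically. Vergne and Walter gave the following form of the inequalities. We write $\fb^-$ for the Lie algebra of the opposite Borel subgroup $B^-$.

\begin{theorem}[Vergne and Walter \cite{VW17}]\label{ThmVW}
Let $V$ be nondegenerate, and let $M$ be the span of its weights. Then $\Gamma(V)$ is the set of dominant $\psi\in M$ which satisfy \eqref{ineq} for all $\tau$ with the following two properties:
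\begin{enumerate}
\item[(i)] $M\cap\tau^\perp$ is a hyperplane of $M$ spanned by weights of $V$;
\item[(ii)] for some $v\in V_0$, the map $\fb^-_{<0}\to V_{<0}$, $a\mapsto av$, is bijective.
\end{enumerate}
\end{theorem}

This list is still redundant. Condition (ii) is an instance of polynomial identity testing, and can be checked by evaluation at a random point. B\"urgisser, Christandl, Mulmuley and Walter \cite{BCMW17} used it to show that membership in the moment cone is in $\mathrm{NP}\cap\mathrm{coNP}$. Bulois, Denis and Ressayre \cite{BDR25} found a practical test for birationality, which examines whether the ramification divisor is contracted, and computed the facets of $\mathrm{Kron}(n)$ for $n\leq7$.

For Horn's cone, the nontrivial facets correspond to Littlewood--Richardson coefficients equal to one \cite{KTW04}, and these can be recognized in polynomial time by means of hives \cite{Ik16}. To our knowledge, no such bound was known for the Kronecker cone. Theorem \ref{ThmFacet} provides one.

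\begin{corollary}
Given $a,b,c\in\Z^n$, one can decide deterministically, in time polynomial in $n$ and the bit length of $a,b,c$, whether
$$\sum_{i=1}^n(a_i\lambda_i+b_i\mu_i+c_i\nu_i)\geq0$$
defines a facet of $\mathrm{Kron}(n)$.
\end{corollary}

\begin{proof}
By Schur--Weyl duality, $\mathrm{Kron}(n)=\Gamma(V)$ for $G=\GL_n^3$ and $V=(\C^n)^{\otimes3}$. This representation has a description of size polynomial in $n$. Its kernel is central, and its weights span a space of dimension $3n-2$. The cone contains all triples $(\lambda,\lambda,(|\lambda|))$ and their permutations, and these also span a space of dimension $3n-2$. Hence $V$ is nondegenerate and Theorem \ref{ThmFacet} applies.
\end{proof}

Theorem \ref{ThmFacet} applies in the same way to any fixed number of factors, and to nondegenerate fermionic and bosonic systems with a fixed number of particles. It does not decide whether a point lies in $\Gamma(V)$, nor whether an inequality which is not a facet is valid.

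\section{Preliminaries}

We write characters additively and identify them with their differentials. Let $K$ be a connected reductive group with Lie algebra $\mathfrak{k}$, let $X(K)_\Q$ be its rational character space, and let $W$ be a $K$-module. Denote by $\Sigma_K(W)\subseteq X(K)_\Q$ the cone generated by the weights of the polynomial semi-invariants on $W$. For $w\in W$, let $\Sigma_K(w)$ be the cone generated by the weights of those which do not vanish at $w$. Since $K$ is connected, the irreducible factors of a rational semi-invariant are semi-invariants.

Choose a Hermitian inner product $(\cdot\,,\cdot)$ on $W$, linear in the first variable and invariant under a maximal compact subgroup. Put $w^*:=(\cdot\,,w)\in W^*$. There is a conjugate linear map $a\mapsto a^*$ of $\mathfrak{k}$ with $(aw,w')=(w,a^*w')$, and $(aw)^*=-a^*w^*$. The map $w\mapsto w^*$ carries orbits to orbits. For a polynomial $f$ on $W$, define a polynomial $f^*$ on $W^*$ by $f^*(w^*)=\overline{f(w)}$. If $f$ is a semi-invariant of weight $\psi$, then $f^*$ is one of weight $-\psi$.

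\begin{lemma}\label{LemSpan}
The span of $\Sigma_K(W)$ consists of the $\psi\in X(K)_\Q$ which vanish on the stabilizer $\mathfrak{k}_w$ of a general $w\in W$.
\end{lemma}

\begin{proof}
The weight of a semi-invariant $f$ vanishes on $\mathfrak{k}_w$ whenever $f(w)\neq0$. Conversely, let $\psi$ be a character which vanishes on $\mathfrak{k}_w$ for general $w$. Then the general orbits in $W$ and in $W\oplus\C_\psi$ have the same dimension. By Rosenlicht's theorem, some invariant rational function on $W\oplus\C_\psi$ involves the last coordinate $z$. Write it as a quotient of coprime polynomials in $\C(W)[z]$, with monic denominator of degree $m$. This expression is unique, so each nonzero coefficient of $z^i$ is a rational semi-invariant of weight $(m-i)\psi$. One of them has $i\neq m$.
\end{proof}

We return to the notation of the introduction. For $v\in V_{\geq0}$, let $v_0$ be its component in $V_0$. The map $v\mapsto v_0$ is equivariant for the projection $P\to L$. If $\tau$ is Levi-movable, then $\theta$ is a semi-invariant of $L$, and we denote its weight by $\chi$. Put
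$$\Omega:=\{v\in V_0\mid\theta(v)\neq0\},\qquad Y^\circ:=G\times_P(\Omega\times V_{>0})\subseteq Y.$$

\begin{lemma}\label{LemOpen}
Let $\tau$ be Levi-movable. Then $Y^\circ$ is the locus where $\pi$ is \'etale. If $\pi$ is birational, then it identifies $Y^\circ$ with an open subset of $V$ whose complement has codimension at least two. If moreover $G$ contains the homotheties, then $\C[\Omega]^L=\C$.
\end{lemma}

\begin{proof}
The differential of $\pi$ at $[1,v]$ is bijective exactly when the map $\fg_{<0}\to V/V_{\geq0}$, $a\mapsto av$, is bijective. Levi-movability gives $\dim\fg_k=\dim V_k$ for every $k<0$. So this map is block triangular with square diagonal blocks, and its determinant is $\theta(v_0)$.

Suppose $\pi$ is birational. Then $\pi|_{Y^\circ}$ is an open immersion by Zariski's main theorem. Since $\pi$ is proper, it is an isomorphism over the complement of a closed set of codimension at least two, and the preimage of that complement lies in $Y^\circ$. Finally, any $h\in\C[\Omega]^L$ gives a $G$-invariant regular function $[g,v]\mapsto h(v_0)$ on $Y^\circ$. It extends to an invariant polynomial on $V$, which is constant if $G$ contains the homotheties.
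\end{proof}

\section{Birationality and the gradient map}

In this section we prove Theorem \ref{ThmGrad}. We assume throughout that $\tau$ is Levi-movable, so that $\pi$ is surjective and generically finite.

Let $\psi$ be a positive character of $L$. There is an irreducible $G$-module $V(\psi)$ with a vector $e$ on which $P$ acts by $\psi$. The stabilizer of the line $\C e$ is exactly $P$, and $V(\psi)$ is generated from $e$ by $\fg_{<0}$.

\begin{proposition}\label{PropPositive}
If $V_0$ has a polynomial semi-invariant of positive weight, then $\pi$ is birational. If $\pi$ is birational, then some product of powers of irreducible factors of $\theta$ has positive weight.
\end{proposition}

\begin{proof}
Let $f\in\C[V_0]$ be a semi-invariant of positive weight $\psi$. Then $\langle\tau,\psi\rangle=0$, because $\tau$ acts trivially on $V_0$. The formula $\phi[g,v]=f(v_0)\,ge$ defines a nonzero equivariant morphism $\phi:Y\to V(\psi)$. For $m\geq1$ and general $u\in V$, set
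$$\Phi_m(u):=\sum_{y\in\pi^{-1}(u)}\phi(y)^{\otimes m}\ \in\ V(m\psi)\subseteq V(\psi)^{\otimes m}.$$
Regular functions on $Y$ are integral over $\C[V]$, so $\Phi_m$ is an equivariant polynomial map. By Newton's identities, $\Phi_m\neq0$ for some $m$.

If $v\in V_{\geq0}$, then $\tau(t)\Phi_m(v)$ has a limit as $t\to0$. The line $\C e^{\otimes m}$ has degree zero for $\tau$, and all other weight spaces of $V(m\psi)$ have negative degree. Hence $\Phi_m(v)\in\C e^{\otimes m}$. It follows that if $\Phi_m(u)\neq0$, then each $[g,v]\in\pi^{-1}(u)$ satisfies $g\,\C e^{\otimes m}=\C\,\Phi_m(u)$. This determines $gP$, so $\pi$ is birational.

Now suppose $\pi$ is birational, and choose any positive character $\psi$. The composition $V\dashrightarrow Y\to G/P\subseteq\mathbb{P}(V(\psi))$ is represented by a polynomial map $\Phi:V\to V(\psi)$ whose coordinates have no common factor. Such a representative is unique up to a scalar, so $\Phi(gv)=\eta(g)\,g\Phi(v)$ for a character $\eta$ of $G$. Also, $\Phi$ vanishes only where the rational map is undefined. By Lemma \ref{LemOpen}, the rational map is defined on $\Omega\times V_{>0}$, with constant value $\C e$. Thus $\Phi(v)=f(v)e$ on $V_{\geq0}$, where the polynomial $f$ has no zero on $\Omega\times V_{>0}$. Up to a scalar, $f$ is therefore a product of powers of irreducible factors of $\theta$. Its weight is $\psi+\eta$, which is positive.
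\end{proof}

\begin{definition}
A vector $\xi$ in an $L$-module $W$ is isolated if $L_\xi$ is reductive and its Lie algebra $\fh$ satisfies $W^{\fh}\subseteq\fl\xi$.
\end{definition}

Identify $V_0^*$ with $(V^*)_0$, and define
$$\theta^\vee(\xi):=\det\big(\fg_{>0}\to(V^*)_{>0},\ a\mapsto a\xi\big),\qquad\xi\in V_0^*.$$
Use an inner product on $V$ which is invariant under a maximal compact subgroup of $G$ containing the compact torus of $T$. The identity $(av)^*=-a^*v^*$ shows that $\theta^\vee$ is a nonzero multiple of $\theta^*$. In particular, it has weight $-\chi$.

\begin{proposition}\label{PropGrad}
Assume that $G$ contains the homotheties and that $\C[\Omega]^L=\C$. Let $v\in\Omega$, $\xi=d\log\theta(v)$ and $\fh=\fl_\xi$. Then:
\begin{enumerate}
\item[(i)] $\theta^\vee(\xi)\neq0$;
\item[(ii)] $\xi$ is isolated;
\item[(iii)] there is $y\in V_0^{\fh}$ such that $\fl^{\fh}y=V_0^{\fh}$ and $(a\xi)(y)=-\chi(a)$ for all $a\in\fl$.
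\end{enumerate}
\end{proposition}

\begin{proof}
The map $F:=d\log\theta:\Omega\to V_0^*$ is $L$-equivariant, and $F(v)(av)=\chi(a)$ for $a\in\fl$. Let $O$ be an orbit which is closed in $\Omega$. We first show that $F(\Omega)=O^*:=\{u^*\mid u\in O\}$.

The function $|\theta(u)|^2e^{-(u,u)}$ tends to zero at infinity and vanishes on $\overline O\setminus O$. So it attains its maximum over $O$ at some point $u$. Differentiating along $O$ gives
\begin{equation}\label{balanced}
(au,u)=\chi(a)\qquad\text{for all }a\in\fl.
\end{equation}
Hence $\|a^*u\|^2-\|au\|^2=\chi([a,a^*])=0$, and $\fl_u$ is stable under $a\mapsto a^*$. Therefore the identity component $H$ of $L_u$ is reductive and preserves $S:=(\fl u)^\perp$. By Luna's slice theorem \cite{Lu73}, $S/\!/H$ has the same dimension as $\Omega/\!/L$, which is a point. Thus
\begin{equation}\label{slice}
\C[S]^H=\C,\qquad\text{and in particular}\qquad S^H=0.
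\end{equation}

Since $\theta(u)\neq0$, the character $\chi$ is trivial on $H$. By \eqref{slice}, $\theta$ is constant on $u+S$. So for $x\in S$, the linear form $F(u+x)$ vanishes on $S$ and takes the value $\chi(a)$ at $a(u+x)$. The form $u^*$ has the same two properties. Indeed, $u\in\fl u$ because of the homotheties, and \eqref{balanced} gives
$$(a(u+x),u)=\chi(a)+(x,a^*u)=\chi(a).$$
For small $x$ we have $V_0=S+\fl(u+x)$, and hence $F(u+x)=u^*$. The orbits of these points fill an open set, so $F(\Omega)$ lies in the closure of $O^*$. The function $\theta\cdot(\theta^*\circ F)$ is invariant on $\Omega$, so it equals the constant $|\theta(u)|^2\neq0$. Since $O^*$ is closed in $\{\theta^*\neq0\}$, we conclude that $F(\Omega)=O^*$. This also proves (i).

By equivariance, it is enough to prove (ii) and (iii) for $\xi=u^*$. Then $\fh=\fl_u$. Taking $H$-invariants in $V_0=\fl u\oplus S$ and using \eqref{slice}, we get $V_0^{\fh}=\fl^{\fh}u$. Applying $*$ gives (ii). Finally, $(au^*)(u)=-(au,u)=-\chi(a)$, so (iii) holds with $y=u$.
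\end{proof}

\subsection{Proof of Theorem \ref{ThmGrad}}

Suppose (ii) holds. The given semi-invariant has the form $f^*$, where $f\in\C[V_0]$ has positive weight. Hence $\pi$ is birational by Proposition \ref{PropPositive}.

Suppose $\pi$ is birational. By Lemma \ref{LemOpen}, Proposition \ref{PropGrad} applies. So $\xi$ is isolated, which is the last assertion of the theorem, and $\theta^*(\xi)\neq0$. Proposition \ref{PropPositive} gives a semi-invariant $f$ of positive weight which divides a power of $\theta$. Then $f^*(\xi)\neq0$, which proves (ii).\hfill$\Box$

\smallskip

The last assertion of the theorem does not by itself imply birationality. For example, take $G=\GL_2\times\C^*$, $V=\Sym^d\C^2$ and $\tau=(d-1,-1)$ in the first factor. Then $V_0$ is a line and $\xi$ is isolated, while $\pi$ has degree $d$. Here $\langle\alpha^\vee,\chi\rangle=2-d$, so (ii) holds only for $d=1$.

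\section{Generic stabilizers and orbit cones}

To apply Theorem \ref{ThmGrad} we must find a point of $\Omega$, and we must test semistability at an isolated vector. We begin with the first task. Put $N:=\dim\fg+\dim V$. For a homogeneous element $a\in\fg_k$, let $V^a$ be its kernel in $V$, let $V_0^a:=V_0\cap V^a$, and define
$$r(a):=\dim[\fl,a]+\rank\big(a^N\ \text{acting on}\ \fg\oplus V\big).$$
Both summands are ranks of matrices which depend polynomially on $a$.

\begin{lemma}\label{LemCurve}
Let $a(t)\in\fg_k$ be an analytic curve with $a(0)=a$, and suppose that $r(a(t))\leq r(a)$ for all small $t$. Then $a'(0)=[b,a]+z$ for some $b\in\fl$ and some $z\in\fg_k$ which annihilates $V^a$.
\end{lemma}

\begin{proof}
By semicontinuity, both summands of $r(a(t))$ are constant near $0$.

If $k\neq0$, then $L$ has finitely many orbits in $\fg_k$ \cite{Ri85,Vi76}. For small $t$, the orbit of $a(t)$ therefore has $a$ in its closure. It has the same dimension as the orbit of $a$, so the two orbits are equal. Hence $a'(0)\in[\fl,a]$.

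Now let $k=0$. Let $s$ be the semisimple part of $a$, and let $\fm$ be the centralizer of $s$ in $\fl$. The map $L\times\fm\to\fl$, $(l,x)\mapsto\Ad(l)x$, is a submersion at $(1,a)$. So we may write
$$a(t)=\Ad(l(t))\big(z(t)+n(t)\big),$$
where $l(0)=1$, $z(t)$ is central in $\fm$, $n(t)\in[\fm,\fm]$, and all three curves are analytic. The element $z(t)+n(t)$ preserves the eigenspaces of $s$ in $\fg\oplus V$. For small $t$ it is invertible on those with nonzero eigenvalue. As the rank of $a(t)^N$ is constant, it is nilpotent on $\fg^s\oplus V^s$. It follows that $n(t)$ is nilpotent, and then that the semisimple element $z(t)$ annihilates $V^s\supseteq V^a$.

We have $\dim[\fl,a(t)]=\dim[\fl,s]+\dim[\fm,n(t)]$, so the orbit of $n(t)$ in $\fm$ has constant dimension. There are finitely many nilpotent orbits, so the argument of the first case gives $n'(0)\in[\fm,n(0)]=[\fm,a]$. The lemma follows with $z=z'(0)$.
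\end{proof}

\begin{proposition}\label{PropSearch}
One can compute in deterministic polynomial time a point $v\in V_0$ with integer coordinates such that:
\begin{enumerate}
\item[(i)] if $\tau$ is Levi-movable, then $\theta(v)\neq0$;
\item[(ii)] the span of $\Sigma_L(V_0)$ consists of the $\psi\in X(L)_\Q$ which vanish on $\fl_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in V_0$, the stabilizer $\fg_v$ is a graded subspace of $\fg$. Call a subset $I$ of the Chevalley basis \emph{adapted} to $v$ if the coordinate projection $\fg_v\to\C^I$ is bijective. In that case the standard basis of $\C^I$ lifts to a homogeneous basis $(a_i(v))_{i\in I}$ of $\fg_v$. Put $R_I(v):=\sum_ir(a_i(v))\leq2N^2$.

The algorithm keeps an integer point $v$ and a set $I$ adapted to it. It starts at $v=0$ and stops as soon as
\begin{equation}\label{stop}
V_0=\fl v+V_0^{a_i(v)}\qquad\text{for all }i\in I.
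\end{equation}
Suppose \eqref{stop} fails for $a=a_i(v)$. Choose a basis vector $\delta$ of $V_0$ outside $\fl v+V_0^a$, and put $v_t:=v+t\delta$. We claim that for general $t$, one of the following holds:
\begin{enumerate}
\item[(A)] $\dim\fg_{v_t}<\dim\fg_v$;
\item[(B)] $I$ is adapted to $v_t$, and $R_I(v_t)>R_I(v)$.
\end{enumerate}
Assume (A) fails for general $t$. By Cramer's rule, $I$ is adapted to $v_t$ for general $t$, and each $a_j(v_t)$ is a rational function of $t$ which is regular at $0$. By semicontinuity, $r(a_j(v_t))\geq r(a_j(v))$ for general $t$. If equality held for $j=i$, then Lemma \ref{LemCurve} would apply to the curve $a_i(v_t)$. Differentiating $a_i(v_t)v_t=0$ at $t=0$, and using $av=0$, we would get
$$0=a\delta+[b,a]v+zv=a(\delta-bv).$$
This contradicts the choice of $\delta$, and proves the claim.

The algorithm replaces $v$ by $v_t$ for the least positive integer $t$ satisfying (A) or (B). It chooses a new adapted set in case (A), and keeps $I$ in case (B). The exceptional values of $t$ are roots of $O(N)$ nonzero minors, each of degree $O(N^3)$ after clearing denominators. Hence $t=O(N^4)$. Case (A) occurs at most $N$ times, and case (B) at most $2N^2$ times in a row. So the algorithm stops after $O(N^3)$ steps, and the coordinates of $v$ are always $O(N^7)$. The elements $a_i(v)$ are determined by $v$ and $I$. Each step therefore consists of polynomially many rank computations with rational matrices of polynomial size.

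Now let $v$ satisfy \eqref{stop}, and write $a_i=a_i(v)$. Each map $L\times V_0^{a_i}\to V_0$ is a submersion at $(1,v)$. So for every $v'\in V_0$ near $v$, there are $l_i\in L$ near $1$ with $\Ad(l_i)a_i\in\fg_{v'}$. These elements are linearly independent, and by semicontinuity they form a basis of $\fg_{v'}$. Hence $\fg_v$ has the same dimension in each degree as the stabilizer of a general point of $V_0$, which gives (i). Also, a character of $L$ vanishes on $\fl_v$ if and only if it vanishes on $\fl_{v'}$. So (ii) follows from Lemma \ref{LemSpan}.
\end{proof}

We turn to the second task. Let $\xi$ be an isolated vector in an $L$-module $W$, and put $\fh:=\fl_\xi$ and $E:=W^{\fh}$. Let $C$ be the connected centralizer of $\fh$ in $L$. It is reductive, with Lie algebra $\fc=\fl^{\fh}$. Taking $\fh$-invariants in the surjection $\fl\to\fl\xi$ gives $\fc\xi=E$. The kernel of $\fc\to\fc\xi$ is $\fc\cap\fh$, which acts trivially on $E$.

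Choose $c_1,\ldots,c_m\in\fc$ such that $c_1\xi,\ldots,c_m\xi$ is a basis of $E$, and define
$$\Delta(x):=\det(c_1x,\ldots,c_mx),\qquad\Delta^\vee(y):=\det(c_1y,\ldots,c_my)$$
for $x\in E$ and $y\in E^*$. These are semi-invariants of $C$ of opposite weights. Each is nonzero exactly on the open orbit.

Let $A\subseteq X(L)_\Q$ be the space of characters which vanish on $\fh$. For $\psi\in A\otimes\R$, define $y_\psi\in E^*$ by $y_\psi(a\xi)=\psi(a)$ for $a\in\fc$, and put
$$D(\psi):=\Delta^\vee(y_\psi).$$
Thus $D$ is the determinant of a matrix whose entries are linear in $\psi$. It is a form of Sato's $a$-function \cite{Sa90}.

\begin{proposition}\label{PropCone}
Let $\xi$ be isolated. Then $\Sigma_L(\xi)\subseteq A$. Suppose that $\psi_0\in\Sigma_L(\xi)$ and $D(\psi_0)\neq0$. Then $\psi_0$ is an interior point of $\Sigma_L(\xi)$ in $A$, and for $\psi\in A$ we have
$$\psi\in\Sigma_L(\xi)\iff D\big((1-t)\psi_0+t\psi\big)\neq0\ \text{ for all real }t\in[0,1).$$
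\end{proposition}

\begin{proof}
The first assertion is clear. Let $g_1,\ldots,g_q$ be the distinct irreducible factors of $\Delta$, with weights $\chi_1,\ldots,\chi_q$. These weights are linearly independent, because $C$ has an open orbit in $E$. The image of $C$ in $\GL(E)$ has finite stabilizer at $\xi$. So each of its characters has a positive multiple which is the weight of a unit on $\{\Delta\neq0\}$, that is, of a Laurent monomial in the $g_j$. Hence there are rational linear forms $s_j$ on $A$ with $\psi|_{\fc}=\sum_js_j(\psi)\chi_j$. The proposition is a consequence of the following three statements, where $\psi$ may be real in (b) and (c):
\begin{enumerate}
\item[(a)] $\psi\in\Sigma_L(\xi)$ if and only if $s_j(\psi)\geq0$ for all $j$;
\item[(b)] if $s_j(\psi)>0$ for all $j$, then $D(\psi)\neq0$;
\item[(c)] if $s_j(\psi)=0$ for some $j$, then $D(\psi)=0$.
\end{enumerate}

For (a), a polynomial semi-invariant which is nonzero at $\xi$ has no zero on $C\xi$. Its restriction to $E$ is thus a multiple of a monomial in the $g_j$, which proves one implication. For the other, we may scale $\psi$ so that it is a character and the $s_j=s_j(\psi)$ are nonnegative integers. If $\psi\notin\Sigma_L(\xi)$, then the closure of the orbit of $(\xi,1)$ in $W\oplus\C_{-\psi}$ meets $W\oplus0$ \cite[Section 2]{Ki94}. The identity component of $L_\xi$ is reductive and fixes $(\xi,1)$. By Kempf's theorem \cite[Section 4]{Ke78}, some one-parameter subgroup which centralizes it moves $(\xi,1)$ to a limit in $W\oplus0$. This one-parameter subgroup lies in $C$. But $z\prod_jg_j(x)^{s_j}$ is a $C$-invariant polynomial on $E\oplus\C_{-\psi}$ which is nonzero at $(\xi,1)$ and vanishes for $z=0$. This contradiction proves (a).

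For (b) and (c), consider the $C$-equivariant map $F_\psi:=\sum_js_j\,d\log g_j$ from $C\xi$ to $E^*$. It satisfies $F_\psi(\xi)=y_\psi$.

Suppose all $s_j>0$. Choose an inner product on $E$ invariant under a maximal compact subgroup of $C$. The function $\sum_js_j\log|g_j(x)|^2-(x,x)$ attains a maximum at some $x\in C\xi$, and there $F_\psi(x)=x^*$. The orbit of $x^*$ is open, since that of $x$ is. Hence the orbit of $y_\psi$ is open, which proves (b).

Finally, $\Delta\cdot(\Delta^\vee\circ F_\psi)$ is an invariant rational function on $E$, so it equals the constant $\Delta(\xi)D(\psi)$. If $s_j=0$, then $F_\psi$ is regular at a general point of $\{g_j=0\}$, where $\Delta$ vanishes. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{ThmBir}}

Replace $G$ by $G\times\C^*$, and compute the point $v$ of Proposition \ref{PropSearch}. Then $\tau$ is Levi-movable if and only if the map $J(v):\fg_{<0}\to V_{<0}$, $a\mapsto av$, is bijective. Assume that it is. If $\fg_{<0}=0$, then $\pi$ is an isomorphism, so assume also that $\fg_{<0}\neq0$.

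The form $\xi=d\log\theta(v)$ is given by $\xi(u)=\tr(J(v)^{-1}J(u))$. We compute $\xi$, $\fh$, $\fc$, $E$ and $A$ for $W=V_0^*$ by linear algebra over $\Q$. Let $\eta_1,\eta_2,\ldots$ be a basis of the characters of $G$. The form
$$\kappa(a,b):=\tr(\ad a\,\ad b)+\sum_i\eta_i(a)\eta_i(b)$$
is the trace form of a representation of $G$ with finite kernel. So $L_\xi$ is reductive if and only if $\kappa$ is nondegenerate on $\fh$. We can therefore test in polynomial time whether
\begin{equation}\label{tests}
\xi\text{ is isolated},\qquad\theta^\vee(\xi)\neq0,\qquad D(-\chi)\neq0.
\end{equation}
The tests are made in this order. The second gives $-\chi\in\Sigma_L(\xi)\subseteq A$, so that the third makes sense.

If $\pi$ is birational, then \eqref{tests} holds by Lemma \ref{LemOpen} and Proposition \ref{PropGrad}. For the third condition, note that $E^*=V_0^{\fh}$ and that the vector $y$ of Proposition \ref{PropGrad}(iii) is $y_{-\chi}$. So if \eqref{tests} fails, we answer that $\pi$ is not birational.

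Suppose \eqref{tests} holds. Proposition \ref{PropCone} applies with $\psi_0=-\chi$. Together with Sturm's algorithm, it decides membership in $\Sigma_L(\xi)$ in polynomial time. By the Hilbert--Mumford criterion \cite[Section 2]{Ki94}, a character lies in $\Sigma_L(\xi)$ if and only if, for every $l\in L$, it lies in the cone generated by the $T$-weights which occur in $l\xi$. Thus $\Sigma_L(\xi)$ is cut out of $A$ by finitely many inequalities, each of polynomial bit length.

Let $\mathcal P\subseteq(A\otimes\R)\oplus\R$ be the set of pairs $(\psi,t)$ such that $\psi$ lies in the closure of $\Sigma_L(\xi)$ and
$$t\leq1,\qquad t\leq-\langle\alpha^\vee,\psi\rangle\quad\text{for every root $\alpha$ of }\fg_{>0}.$$
This polyhedron has a polynomial time membership test, a polynomial bound on the size of its defining inequalities, and an explicit interior point $(-\chi,t_0)$ with $t_0$ sufficiently negative. By \cite[Theorem 6.3.2]{GLS88}, a linear function can be maximized exactly over such a polyhedron in deterministic polynomial time. By Theorem \ref{ThmGrad}, $\pi$ is birational if and only if the maximum of $t$ on $\mathcal P$ is positive.\hfill$\Box$

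\section{Facets of moment cones}

In this section we prove Theorem \ref{ThmFacet}. We first find the dimension of the face attached to a birational $\pi$, for any connected reductive $G$.

\begin{lemma}\label{LemFace}
Suppose that $\tau$ is Levi-movable and $\pi$ is birational. Then \eqref{ineq} holds on $\Sigma_G(V)$. The span of $\Sigma_G(V)\cap\tau^\perp$ consists of the $\psi\in X(G)_\Q$ whose restriction to $L$ lies in the span of $\Sigma_L(V_0)$.
\end{lemma}

\begin{proof}
Let $f\in\C[V]$ be a semi-invariant of weight $\psi$. It is nonzero on $V_{\geq0}$, since $\pi$ is surjective. For $v\in V_{\geq0}$ we have $f(v_0)=\lim_{t\to0}t^{\langle\tau,\psi\rangle}f(v)$. Hence $\langle\tau,\psi\rangle\geq0$, with equality if and only if $f|_{V_0}\neq0$. This proves the first assertion and one inclusion.

For the other inclusion, we may scale $\psi$ so that it is a character of $G$ and $\psi|_L$ is the weight of a rational semi-invariant $h$ on $V_0$. The formula $[g,v]\mapsto\psi(g)h(v_0)$ defines a rational semi-invariant on $Y$, and hence on $V$. Write it as $\prod_if_i^{m_i}$ with distinct irreducible polynomials $f_i$ and $m_i\neq0$. By Lemma \ref{LemOpen}, this function is regular and nonzero near a general point of $\Omega$, viewed as a point of $V$. So no $f_i$ vanishes identically on $V_0$. The weights of the $f_i$ therefore lie in $\Sigma_G(V)\cap\tau^\perp$, and $\psi$ lies in their span.
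\end{proof}

From now on $G=\GL_{n_1}\times\cdots\times\GL_{n_s}$, and $B^-$ consists of the tuples of lower triangular matrices. The cone $\Gamma(V)$ is generated by the characters $\psi$ of $B^-$ for which some nonzero $f\in\C[V]$ satisfies $f(bv)=\psi(b)f(v)$. We turn it into a cone of semi-invariants of a reductive group by adjoining flag quivers, as in \cite{DW00}. Put
$$\hat G:=\prod_{i=1}^s\prod_{k=1}^{n_i}\GL_k,\qquad Z:=\bigoplus_{i=1}^s\bigoplus_{k=1}^{n_i-1}\Hom(\C^{k+1},\C^k),\qquad\hat V:=V\oplus Z.$$
The group $\hat G$ acts on $Z$ by change of basis, and on $V$ through the factors $\GL_{n_i}$.

Let $p\in Z$ be the tuple of maps which forget the last coordinate. Its orbit consists of all tuples of surjections, and the complement of this orbit has codimension at least two. Its stabilizer is the image of the embedding $\iota:B^-\to\hat G$ which sends a matrix to its leading principal submatrices. Moreover, $\iota$ identifies the characters of $\hat G$ with those of $B^-$. Restriction to $V\times\{p\}$ is therefore a bijection from $\hat G$-semi-invariants to $B^-$-semi-invariants, and
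\begin{equation}\label{legs}
\Sigma_{\hat G}(\hat V)=\Gamma(V).
\end{equation}

Put $\hat\tau:=\iota\circ\tau$. This cocharacter fixes $p$, induces the original grading on $V$, and gives the same inequality as $\tau$ under \eqref{legs}. Let $\hat P$, $\hat L$ and $\hat\pi$ be the objects attached to $(\hat G,\hat V,\hat\tau)$. The next lemma translates the necessity of Ressayre's conditions \cite{Re10} into this setting.

\begin{lemma}\label{LemNecessary}
Let $V$ be nondegenerate. If $\tau$ defines a facet of $\Gamma(V)$ which contains a strictly dominant weight, then $\hat\tau$ is Levi-movable and $\hat\pi$ is birational.
\end{lemma}

\begin{proof}
The facet lies in no wall of the dominant chamber, so it is defined by one of the cocharacters in Theorem \ref{ThmVW}. On $M$, that cocharacter is a positive multiple of $\tau$. Since $M$ contains the roots and the weights of $V$, there is $v\in V_0$ for which $\fb^-_{<0}\to V_{<0}$ is bijective. The map $\hat\fg\to Z$, $a\mapsto ap$, is graded and surjective, with kernel $\iota(\fb^-)$. Hence $a\mapsto a(v,p)$ is a bijection from $\hat\fg_{<0}$ to $\hat V_{<0}$, and $\hat\tau$ is Levi-movable. The same surjectivity shows that $\hat Pp$ is open in $Z_{\geq0}$.

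Let $\psi$ be a strictly dominant weight on the facet. After scaling $\psi$, there is a nonzero equivariant polynomial map $\Phi$ from $V$ to the irreducible module of highest weight $\psi$. Let $e$ be a highest weight vector, and let $f(v)$ be the coefficient of $e$ in $\Phi(v)$. Then $f$ is a $B^-$-semi-invariant of weight $\psi$. We claim that
\begin{equation}\label{unique}
v\in V_{\geq0},\quad f(v)\neq0,\quad a\in\fb^-_{<0},\quad\exp(a)v\in V_{\geq0}\quad\Longrightarrow\quad a=0.
\end{equation}
Indeed, suppose $a\neq0$, and let $a_{-\beta}$ be a nonzero root component of $a$ with $\beta$ of minimal height. Since $\langle\tau,\psi-\beta\rangle<0$, neither $\Phi(v)$ nor $\exp(a)\Phi(v)$ has a component of weight $\psi-\beta$. By the minimality of $\beta$, the component of that weight in their difference is $f(v)\,a_{-\beta}e$. This is nonzero because $\psi$ is strictly dominant. The contradiction proves \eqref{unique}.

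The points $[g,(v,p)]$ with $v\in V_{\geq0}$ and $f(v)\neq0$ form an open subset of the source of $\hat\pi$. It is nonempty, because $\hat\pi$ is surjective and $f$ extends to a semi-invariant on $\hat V$. We show that $\hat\pi$ is injective on this subset. Suppose two of its points have the same image. Translating by $\hat G$, we may take them to be $[g,(v,p)]$ and $[1,(v',p)]$. Then $g=\iota(b)$ for some $b\in B^-$ with $bv=v'$. Write $b=\exp(a)b'$ with $a\in\fb^-_{<0}$ and $b'\in B^-\cap P$. Applying \eqref{unique} to $b'v$ gives $a=0$. Thus $g\in\hat P$, and the two points coincide. Hence $\hat\pi$ is birational.
\end{proof}

\subsection{Proof of Theorem \ref{ThmFacet}}

Let $d:=\dim M=\dim\Gamma(V)$. If $\tau$ vanishes on $M$, it does not define a facet. Otherwise there are two cases.

\smallskip

Suppose first that $\tau$ agrees on $M$ with a multiple of a simple coroot $\alpha^\vee$, say the $k$-th one of the factor $\GL_{n_i}$. If the multiple is negative, then \eqref{ineq} fails in the relative interior of $\Gamma(V)$. If it is positive, then \eqref{ineq} holds, and we only need the dimension of $\Gamma(V)\cap\tau^\perp$.

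Repeat the construction of $(\hat G,\hat V)$, leaving the space $\C^k$ out of the $i$-th chain and using one map from $\C^{k+1}$ to $\C^{k-1}$ in its place. Call the result $(G',V')$. The stabilizer of the standard tuple of surjections is now the minimal parabolic subgroup containing $B^-$ which corresponds to $\alpha$. A $B^-$-semi-invariant is a semi-invariant of this subgroup exactly when its weight is orthogonal to $\alpha^\vee$. So the proof of \eqref{legs} gives $\Sigma_{G'}(V')=\Gamma(V)\cap\tau^\perp$. We compute the dimension of this cone by applying Proposition \ref{PropSearch}(ii) to $(G',V')$ and the trivial cocharacter, and compare it with $d-1$.

\smallskip

Suppose next that $\tau$ is not proportional on $M$ to a simple coroot. We claim that $\tau$ defines a facet if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\hat\tau$ is Levi-movable;
\item[(ii)] $\hat\pi$ is birational;
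\item[(iii)] the space of $\psi\in X(\hat G)_\Q$ whose restriction to $\hat L$ lies in the span of $\Sigma_{\hat L}(\hat V_0)$ has dimension $d-1$.
\end{enumerate}
If they hold, then $\tau$ defines a facet by Lemma \ref{LemFace} and \eqref{legs}. Conversely, a facet defined by $\tau$ spans $M\cap\tau^\perp$. It lies in no wall, and so it contains a strictly dominant weight. Lemma \ref{LemNecessary} gives (i) and (ii), and Lemma \ref{LemFace} then gives (iii).

The data $(\hat G,\hat V,\hat\tau)$ have size polynomial in that of $(G,V,\tau)$. Conditions (i) and (ii) are decided by Theorem \ref{ThmBir}, and condition (iii) by Proposition \ref{PropSearch}(ii). This completes the proof.\hfill$\Box$

\end{document}
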